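\documentclass[a4paper,english,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et~al.}}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Tverberg Cycles in Higher Dimensions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
A Hamiltonian cycle on a set $V$ of $n$ points in $\Reals^d$ is a \emph{Tverberg cycle} if the
closed balls that have its edges as diameters share a point. Every planar point set has such a cycle,
but for $d\geq 3$ the existence of Tverberg cycles has been open. We prove that they exist in every
dimension~$d$, provided that $n$ is at least a constant $n_0(d)$. In fact, we obtain $\Omega_d(n)$
edge-disjoint Hamiltonian cycles whose diametral balls all contain one and the same point. Every edge
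subtends at least a right angle at this point, and no larger angle can be guaranteed.
The case $n<n_0(d)$ remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph{Background and motivation.}
Let $V=\{v_1,\dots,v_n\}$ be a set of points in $\Reals^d$; we allow points to coincide.
The \emph{diametral ball} of two points $u,v$ is the closed ball with diameter~$uv$.
It contains a point $p$ if and only if $\langle u-p,v-p\rangle\leq 0$, and in this case we say that
$u$ and $v$ are \emph{opposite at~$p$}. A graph on $V$ is a \emph{Tverberg graph} if the diametral
balls of its edges have a common point, and a Hamiltonian cycle with this property is a
\emph{Tverberg cycle}.

The name refers to Tverberg's theorem, by which a large point set can be split into many parts with
intersecting convex hulls. In dimension $d$ these parts may need $d+1$ points each.
With diametral balls in place of convex hulls, one can hope for intersection patterns that use only
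pairs of points, whatever the dimension. Sober\'on and Tang~\cite{ST21} posed the problem of determining
the Tverberg graphs of a point set in~$\Reals^d$, and began its study with Hamiltonian cycles.
This is the case we consider: does a point set in $\Reals^d$ always have a Tverberg cycle?

\subparagraph{Previous work.}
In the plane the answer is yes. Sober\'on and Tang~\cite{ST21} proved this for odd~$n$, and found a
Hamiltonian path for even~$n$. Pirahmad, Polyanskii and Vasilevskii~\cite{PPV24} then obtained a
Tverberg cycle for all~$n$. They take two orthogonal halving lines, so that opposite quadrants are
balanced, and let the cycle zigzag between opposite quadrants.
\medskip

Two other spanning structures are understood in all dimensions. Perfect matchings that are Tverberg
graphs were found in the plane by Huemer~\etal~\cite{HPSS19} and Bereg~\etal~\cite{BCFHPS23}, and in
$\Reals^d$ by Pirahmad~\etal~\cite{PPV24}. A longest spanning tree is a Tverberg graph, as shown by
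Abu-Affash~\etal~\cite{ACM23} in the plane and by Barabanshchikova and Polyanskii~\cite{BP24}
in~$\Reals^d$. Moreover, Sober\'on and Tang observed that there is always a Tverberg graph of minimum
degree about $n/(d+1)$, which is too low to force a Hamiltonian cycle.
As far as we know, even the existence of a Hamiltonian path that is a Tverberg graph has been open
for large point sets in~$\Reals^3$.

\subparagraph{Our results.}
\begin{table}[t]
\centering
\begin{tabular}{l|c|c|l}
 Tverberg graph & dimension & number of points & reference \\ \hline
 perfect matching & any $d$ & even $n$ & \cite{PPV24} \\
 spanning tree & any $d$ & any $n$ & \cite{BP24} \\ \hline
 Hamiltonian cycle & $2$ & odd $n$ & \cite{ST21} \\
                   & $2$ & any $n$ & \cite{PPV24} \\
                   & any $d$ & $n\geq n_0(d)$ & this paper \\
 $\Omega_d(n)$ edge-disjoint Hamiltonian cycles & any $d$ & $n\geq n_0(d)$ & this paper
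\end{tabular}
\vspace*{2mm}
\caption{Spanning Tverberg graphs that exist on every set of $n$ points in $\Reals^d$.}
\label{tab:results}
\end{table}
We answer the question affirmatively in every dimension, for all sufficiently large point sets.
More precisely, Theorem~\ref{thm:main} gives a point $p$ and linearly many edge-disjoint Hamiltonian
cycles all of whose edges join points that are opposite at~$p$; see Table~\ref{tab:results}.
We do not settle the question for $n<n_0(d)$.
\medskip

Balanced opposite wedges also appear in the construction of small weak $\eps$-nets that De~Berg and
Van~Wordragen~\cite{BW26} use for the discrete Voronoi game. Building on a theorem of
Ceder~\cite{Ceder64}, they choose a center together with a distribution of the weight of the points
over six wedges, such that opposite wedges are balanced. They then use that a convex set missing the
center is confined to one side of it, and they place centerpoints for the reweighted sets.

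A literal analogue for our problem would be a set of $d$ orthogonal hyperplanes that balances every
pair of opposite orthants. This imposes $2^{d-1}$ equations on only $d(d+1)/2$ parameters.
In Section~\ref{sec:center} we also choose the center and the weights together,
but we use no wedges. Each point is balanced against the half-space opposite to it, and the center
is a centerpoint for the resulting weights. The pairs that are opposite at this center carry a
doubly stochastic matrix with small entries. The center also pierces all heavy convex sets, and this
implies that the matrix has no sparse cut.

In Section~\ref{sec:hamilton} we show that the support of any such matrix contains many Hamiltonian
cycles. This part rests on a theorem of K\"uhn, Osthus and Treglown~\cite{KOT10}. It adapts to weighted
graphs an approach developed for dense regular graphs by K\"uhn, Lo, Osthus and Staden~\cite{KLOS15}
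and by Gruslys and Letzter~\cite{GL21}: either the graph expands robustly, or it is almost bipartite
and can be balanced by a few paths. In Section~\ref{sec:main} we combine the two parts, and show that
the right angle is optimal.

\section{A balanced center}\label{sec:center}
Throughout the paper we write $D:=d+1$ and $[n]:=\{1,\dots,n\}$, and we identify the point $v_i$ with
its index~$i$. For a weight function $\omega:[n]\to\Reals_{\geq0}$ of total weight~$1$, define
\[
   Z(\omega):=\bigcap\,\{\conv(S) : S\subseteq V \text{ and } \omega(S)>1-1/D\}.
\]
This is a compact convex subset of $\conv(V)$. A point lies in $Z(\omega)$ if and only if every closed
half-space containing it has weight at least $1/D$. We need two classical results.

\begin{theorem}[Centerpoint theorem~\cite{Rado46}]\label{thm:rado}
The set $Z(\omega)$ is non-empty for every $\omega$.
\end{theorem}

\begin{theorem}[Kakutani~\cite{Kakutani41}]\label{thm:kakutani}
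Let $K$ be a non-empty compact convex subset of a Euclidean space. Suppose that $\Phi$ assigns a non-empty convex
subset of $K$ to each point of~$K$, and that the graph of $\Phi$ is closed. Then $z\in\Phi(z)$ for some $z\in K$.
\end{theorem}

The next lemma chooses the center and the weights simultaneously. For a fixed center, the equations
for the weights are those of matrix scaling~\cite{Sinkhorn64}, and they need not have a solution.
Letting the center move with the weights makes them solvable.
The parameter $\eps$ serves only to make the construction continuous, and it will disappear in Section~\ref{sec:main}.

\begin{lemma}\label{lem:center}
Let $V$ be a set of $n\geq 2D$ points in $\Reals^d$ and let $\eps>0$. There are a point $p\in\conv(V)$ and a
symmetric non-negative $n\times n$ matrix $x$ with zero diagonal such that
\begin{enumerate}
\item[(i)] every row of $x$ sums to~$1$, and every entry is at most $D^2/n$;
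\item[(ii)] if $x_{ij}>0$, then $\langle v_i-p,v_j-p\rangle<\eps$;
\item[(iii)] if $i\neq j$ and $v_i,v_j$ are opposite at $p$, then $x_{ij}\geq 1/(Dn)$;
\item[(iv)] every closed half-space containing $p$ contains at least $n/D^2$ points of~$V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of weight functions $\omega$ of total weight~$1$ with $0\leq\omega_i\leq D/n$ for all~$i$.
For $p\in\conv(V)$, set $a_{ii}(p):=0$ and
\[
   a_{ij}(p):=\min\bigl(1,\ \max\bigl(0,\ 1-\langle v_i-p,v_j-p\rangle/\eps\bigr)\bigr)
   \qquad\text{for } i\neq j.
\]
Thus $a_{ij}(p)=1$ if $v_i$ and $v_j$ are opposite at~$p$. For $\omega\in\Omega$, define
\[
   g_i:=\sum_{j} a_{ij}(p)\,\omega_j, \qquad
   h_i:=\frac{1}{\max(g_i,1/D)}, \qquad
   F_i(p,\omega):=\frac{h_i}{h_1+\dots+h_n}.
\]
Since $g_i\leq 1$, we have $1\leq h_i\leq D$. Hence $F$ is a continuous map from $\conv(V)\times\Omega$ to~$\Omega$.

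Let $\Phi(p,\omega):=Z(\omega)\times\{F(p,\omega)\}$. This set is convex, and it is non-empty by
Theorem~\ref{thm:rado}. The graph of $\Phi$ is closed, because an inequality $\omega(S)>1-1/D$ remains
valid for all weight functions close to~$\omega$. Theorem~\ref{thm:kakutani} now gives a pair $(p,\omega)$ with
$p\in Z(\omega)$ and $\omega=F(p,\omega)$.

For this pair we have $g_i\geq 1/D$ for all~$i$. Indeed, if $v_i\neq p$, then the points opposite to $v_i$
form a closed half-space that contains $p$ but not~$v_i$, and this half-space has weight at least~$1/D$.
If $v_i=p$, then $g_i=1-\omega_i\geq 1-D/n\geq 1/2\geq 1/D$.
It follows that $h_i=1/g_i$. Writing $c:=1/(h_1+\dots+h_n)$, we obtain
\[
   \omega_i\,g_i=c, \qquad c\leq\omega_i\leq Dc, \qquad \frac{1}{Dn}\leq c\leq\frac1n .
\]
Define $x_{ij}:=\omega_i\,\omega_j\,a_{ij}(p)/c$. Row $i$ sums to $\omega_ig_i/c=1$, and
$c\,a_{ij}(p)\leq x_{ij}\leq D^2c\,a_{ij}(p)$. This proves (i)--(iii).
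Finally, a closed half-space containing $p$ has weight at least $1/D$ while each point has weight at
most $D/n$, which proves~(iv).
\end{proof}

Next we show that property~(iv) forces many opposite pairs across every cut.
We use the following standard fact.

\begin{observation}\label{obs:obtuse}
A set of vectors in $\Reals^d$ with pairwise negative inner products has at most $D$ elements.
\end{observation}

\begin{lemma}\label{lem:cut}
Let $n\geq 6D^4$, and suppose that every closed half-space containing $p$ contains at least $n/D^2$
points of~$V$. Then for every $S\subseteq V$ with $|S|\leq n/2$, at least $n|S|/(18D^7)$ pairs
that are opposite at $p$ have exactly one point in~$S$.
\end{lemma}
\begin{proof}
If we remove fewer than $n/D^2$ points from $V$, then $p$ still lies in the convex hull of the rest.
We repeatedly remove an inclusion-minimal set $T$ with $p\in\conv(T)$. By Carath\'eodory's theorem
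$|T|\leq D$, so we obtain at least $n/D^3$ pairwise disjoint sets. By minimality, each such set $T$ has
coefficients $\lambda_i>0$ with
\begin{equation}\label{eq:dependence}
   \sum_{i\in T}\lambda_i\,(v_i-p)=0 .
\end{equation}
Taking the inner product with $v_j-p$, we see that every point $v_j\notin T$ is opposite to some point of~$T$.

Call $T$ \emph{split} if it meets both $S$ and $V\setminus S$, and let $k:=n/(3D^3)$.
If at least $k$ of our sets are contained in $S$, then each point outside $S$ is opposite to at least
$k$ points in~$S$. If at least $k$ of them are disjoint from~$S$, then each point in $S$ is opposite to at least
$k$ points outside~$S$. In both cases we find $k|S|$ pairs, which is enough.
So we may assume that the number $k'$ of split sets is at least~$k$.

Call two split sets $T,T'$ \emph{linked} if some point of $T$ and some point of $T'$ are opposite at~$p$
and exactly one of these two points is in~$S$. For a split set $T$, equation~\eqref{eq:dependence} lets us define
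\[
   z_T:=\sum_{i\in T\cap S}\lambda_i\,(v_i-p)=-\sum_{i\in T\setminus S}\lambda_i\,(v_i-p).
\]
If $T$ and $T'$ are not linked, then $\langle v_i-p,v_j-p\rangle>0$ for all $i\in T\cap S$ and
$j\in T'\setminus S$, and so $\langle z_T,z_{T'}\rangle<0$. By Observation~\ref{obs:obtuse}, the graph of
linked sets has independence number at most~$D$. Since $k'\geq k\geq 2D$, Tur\'an's theorem shows that
its number of edges is at least
\[
   \frac{k'}{2}\left(\frac{k'}{D}-1\right)\;\geq\;\frac{k^2}{4D}\;=\;\frac{n^2}{36D^7}\;\geq\;\frac{n|S|}{18D^7}.
\]
The split sets are disjoint, so different edges yield different pairs of points.
\end{proof}

\section{From weights to Hamiltonian cycles}\label{sec:hamilton}
This section uses no geometry. A digraph on $N$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if,
for every vertex set $A$ with $\tau N\leq|A|\leq(1-\tau)N$, at least $|A|+\nu N$ vertices have at least
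$\nu N$ in-neighbors in~$A$.

\begin{theorem}[K\"uhn, Osthus and Treglown~\cite{KOT10}]\label{thm:kot}
For every $\eta\in(0,1)$ there is a $\tau_0>0$ such that, for all $0<\nu\leq\tau\leq\tau_0$, the following holds
when $N$ is sufficiently large. Every robust $(\nu,\tau)$-outexpander on $N$ vertices whose in-degrees and
out-degrees are all at least $\eta N$ has a directed Hamiltonian cycle.
\end{theorem}

We cannot apply this theorem directly. For instance, if $V$ is collinear, then the graph of opposite pairs is
bipartite or very nearly so. The exact row sums of the matrix $x$ will allow us to handle such cases.

For $A,B\subseteq[n]$, write $x(A,B):=\sum_{i\in A}\sum_{j\in B}x_{ij}$ and $\bar A:=[n]\setminus A$.
The \emph{support graph} of a symmetric matrix $x$ has an edge $ij$, of \emph{weight} $x_{ij}$, whenever $x_{ij}>0$.

\begin{theorem}\label{thm:weighted}
For all $C\geq1$ and $0<\gamma\leq 1$ there is a $\sigma>0$ such that the following holds for all
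sufficiently large~$n$. Let $x$ be a symmetric non-negative $n\times n$ matrix with zero diagonal,
row sums~$1$, and entries at most~$C/n$. If
\begin{equation}\label{eq:cut}
   x(S,\bar S)\;\geq\;\gamma\cdot\min(|S|,|\bar S|)\qquad\text{for all } S\subseteq[n],
\end{equation}
then the support graph $G$ of $x$ has at least $\sigma n$ edge-disjoint Hamiltonian cycles.
\end{theorem}

In the rest of this section we prove Theorem~\ref{thm:weighted}. With $\tau_0$ as given by Theorem~\ref{thm:kot} for~$\eta$, set
\[
   \eta:=\frac1{8C},\qquad \tau:=\min(\tau_0,\eta),\qquad \beta:=\frac{\gamma\tau}{18},\qquad
   \nu:=\frac{\beta\gamma}{9C},\qquad \sigma:=\frac{\nu}{8}.
\]
We will find the cycles one at a time. Throughout, $H$ denotes the union of the cycles found so far.
We may assume that there are fewer than $\sigma n$ of them, so $H$ has maximum degree at most $\nu n/4$.

For $A\subseteq[n]$, let $R(A)$ be the set of vertices with at least $\nu n$ neighbors in $A$ in the graph~$G$.
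The bound on the entries of $x$ gives
\begin{equation}\label{eq:leak}
   x\bigl(A,\overline{R(A)}\bigr)\;\leq\;C\nu n .
\end{equation}
Define the \emph{inner weight} of a partition $(X,Y)$ of $[n]$ to be $x(X,X)+x(Y,Y)$.
We distinguish two cases, depending on whether some partition has inner weight at most~$\beta n$.

\subparagraph{Graphs that are far from bipartite.}
Here it suffices to verify robust expansion.

\begin{lemma}\label{lem:far}
Suppose that every partition has inner weight more than $\beta n$. Then $|R(A)|\geq|A|+\nu n$ whenever
$\tau n\leq|A|\leq(1-\tau)n$.
\end{lemma}
\begin{proof}
Write $R:=R(A)$ and suppose that $|R|<|A|+\nu n$. As all row sums are~$1$, we have
$x(\bar A,R)=|R|-|A|+x(A,\bar R)$. By~\eqref{eq:leak}, it follows that
\[
   s:=x(A,\bar R)+x(\bar A,R)\;<\;(2C+1)\nu n\;\leq\;\beta\gamma n/3 .
\]
Let $U:=A\cap R$ and $W:=\bar A\cap\bar R$. By the symmetry of $x$,
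\[
   x(U,\bar U)\leq x(A,\bar R)+x(R,\bar A)=s
   \qquad\text{and}\qquad
   x(W,\bar W)\leq x(\bar A,R)+x(\bar R,A)=s .
\]
Both $\bar U$ and $\bar W$ have at least $\tau n>s/\gamma$ elements. Hence~\eqref{eq:cut} implies that
$|U|$ and $|W|$ are at most $s/\gamma<\beta n/3$. Now $x(A,A)\leq x(A,\bar R)+|U|$ and
$x(\bar A,\bar A)\leq x(\bar A,R)+|W|$. The partition $(A,\bar A)$ therefore has inner weight less than
$\beta n$, a contradiction.
\end{proof}

Every vertex has degree at least $n/C$ in $G$, and so it has degree at least $\eta n$ in $G-H$.
Replace each edge of $G-H$ by two opposite arcs. Under the hypothesis of Lemma~\ref{lem:far}, the result is a robust
$(\nu/2,\tau)$-outexpander, and Theorem~\ref{thm:kot} provides a Hamiltonian cycle in $G-H$.
This proves Theorem~\ref{thm:weighted} in the first case.

\subparagraph{Graphs that are close to bipartite.}
From now on, assume that some partition has inner weight at most~$\beta n$. Since all row sums are~$1$, every partition $(X,Y)$ satisfies
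\begin{equation}\label{eq:imbalance}
   |X|-|Y|=x(X,X)-x(Y,Y).
\end{equation}
Thus any surplus of vertices on one side is matched by weight inside that side.
We first fix a convenient partition, which we will use for all cycles.

\begin{lemma}\label{lem:partition}
There is a partition $(X,Y)$ of inner weight at most $2\beta n$ such that, with $t:=|X|-|Y|$,
\begin{enumerate}
\item[(a)] $0\leq t\leq\beta n$;
\item[(b)] every vertex has at least $2\eta n$ neighbors in the other part;
\item[(c)] if $t\geq 2$, then $x(\{i\},X)<1/3$ for all $i\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with a partition of minimum inner weight, labeled such that $|X|\geq|Y|$. By minimality, every vertex sends
weight at least $1/2$ to the other part, and by~\eqref{eq:imbalance} we have $|X|-|Y|\leq\beta n$.
As long as $|X|-|Y|\geq2$ and some $i\in X$ has $x(\{i\},X)\geq1/3$, move $i$ to~$Y$.
At the end, (a) and~(c) hold.

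We make at most $\beta n/2$ moves, and each of them increases the inner weight by at most~$2$.
In the final partition, every vertex sends weight at least $1/3-(\beta n/2)(C/n)\geq1/4$ to the other part.
Hence it has at least $n/(4C)=2\eta n$ neighbors there.
\end{proof}

Let $m:=|Y|$, and note that $n/3\leq m\leq n/2$. The next lemma shows that $G$ expands robustly from $Y$ into~$X$,
even if we ignore any $t$ vertices of~$X$.

\begin{lemma}\label{lem:near}
If $A\subseteq Y$ and $\tau m\leq|A|\leq(1-\tau)m$, then $|R(A)\cap X|\geq|A|+\nu n+t$.
\end{lemma}
\begin{proof}
Write $R:=R(A)\cap X$ and suppose that $|R|<|A|+\nu n+t$. We bound the weight leaving $S:=A\cup R$.
Edges with both endpoints in the same part contribute at most $2\beta n$.
By~\eqref{eq:leak} we have $x(A,X\setminus R)\leq C\nu n$. This also gives
$x(A,R)\geq|A|-2\beta n-C\nu n$, and therefore
\[
   x(R,Y\setminus A)\;\leq\;|R|-x(A,R)\;<\;\nu n+t+2\beta n+C\nu n .
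\]
Altogether, $x(S,\bar S)<(5\beta+3C\nu)n<6\beta n$. However, both $S$ and $\bar S$ have at least
$\tau m\geq\tau n/3$ elements, so~\eqref{eq:cut} gives $x(S,\bar S)\geq\gamma\tau n/3=6\beta n$, a contradiction.
\end{proof}

Each cycle that we construct will have exactly $t$ edges inside~$X$.
We may therefore assume that $H$ has at most $\sigma nt$ edges inside~$X$.

\begin{lemma}\label{lem:paths}
The set $X$ can be partitioned into exactly $m$ paths of $G-H$, where single vertices count as paths.
\end{lemma}
\begin{proof}
We need a linear forest, that is, a union of vertex-disjoint paths, with $t$ edges inside~$X$.
For $t=0$ there is nothing to prove, so let $t\geq1$. By~\eqref{eq:imbalance}, the edges of $G$ inside $X$ have total
weight at least~$t/2$. The edges of $H$ account for at most $\sigma nt\cdot C/n\leq t/12$ of this.
So the edges of $G-H$ inside $X$ have total weight more than~$t/3$. This settles the case $t=1$.

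For $t\geq2$, take a linear forest in $G-H$ inside $X$ with the maximum number $f$ of edges.
If it has $q$ paths with at least one edge, then it has $f-q$ vertices of degree two.
By maximality, every edge of $G-H$ inside $X$ is incident to such a vertex or joins the two ends of one of the $q$ paths.
By Lemma~\ref{lem:partition}(c), these edges have total weight at most
$(f-q)/3+qC/n\leq f/3$. Hence $f\geq t$, and we keep $t$ of the $f$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
It remains to find a Hamiltonian cycle in $G-H$ with exactly $t$ edges inside~$X$.
Orient the paths from Lemma~\ref{lem:paths}. Let $X^-$ be the set of their first vertices and $X^+$ the set of their last vertices.
Each of these two sets has size $m$ and omits exactly $t$ vertices of~$X$.
Let $X'$ be either of them. By Lemmas~\ref{lem:partition} and~\ref{lem:near}, the bipartite subgraph of $G-H$ between
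$X'$ and $Y$ has the following properties.
\begin{enumerate}
\item[(1)] Its minimum degree is at least $2\eta n-\beta n-\nu n/4\geq\eta n+1$.
\item[(2)] If $A\subseteq Y$ and $\tau m\leq|A|\leq(1-\tau)m$, then at least $|A|+\nu n$ vertices of $X'$ have at least
      $3\nu n/4$ neighbors in~$A$.
\end{enumerate}
These properties imply Hall's condition. Indeed, recall that $\tau\leq\eta$. By~(1), a non-empty set $A\subseteq Y$ with $|A|<\tau m$ has more than $|A|$
neighbors, and a set with $|A|>(1-\tau)m$ has all of $X'$ as its neighborhood. The remaining sets are
covered by~(2). Hence there is a perfect matching between $X^+$ and~$Y$.
We extend each path by the matching edge at its last vertex.

We now have $m$ disjoint paths that cover~$[n]$, each starting in $X^-$ and ending in~$Y$.
Form a digraph on these paths, with an arc from $P$ to $P'\neq P$ if the last vertex of $P$ is adjacent in $G-H$ to the
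first vertex of~$P'$. Apply (1) and~(2) with $X'=X^-$, and note that excluding loops costs each vertex at most one
in-neighbor and one out-neighbor. We find that all in-degrees and out-degrees are at least $\eta m$, and that the digraph is a robust
$(\nu/2,\tau)$-outexpander. By Theorem~\ref{thm:kot} it has a directed Hamiltonian cycle.
Concatenating the paths in this order gives the required cycle in $G-H$.
\end{proof}

\section{Tverberg cycles in $\Reals^d$}\label{sec:main}
We can now prove our main result.

\begin{theorem}\label{thm:main}
For every $d\geq1$ there are constants $n_0(d)$ and $\sigma(d)>0$ such that the following holds.
For every set $V$ of $n\geq n_0(d)$ points in $\Reals^d$, there are a point $p$ and at least $\sigma(d)\,n$ edge-disjoint Hamiltonian
cycles on $V$ such that $p$ lies in the diametral ball of every edge of every cycle.
In particular, $V$ has a Tverberg cycle.
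\end{theorem}
\begin{proof}
Fix $\eps>0$, and let $p_\eps$ and $x$ be the point and the matrix given by Lemma~\ref{lem:center}.
By property~(iv) we may apply Lemma~\ref{lem:cut}. Together with property~(iii), it shows that
\[
   x(S,\bar S)\;\geq\;\frac{n|S|}{18D^7}\cdot\frac1{Dn}\;=\;\frac{|S|}{18D^8}
   \qquad\text{whenever } |S|\leq n/2 .
\]
Hence $x$ satisfies the hypotheses of Theorem~\ref{thm:weighted} with $C=D^2$ and $\gamma=1/(18D^8)$.
These constants depend neither on $V$ nor on~$\eps$. For $n\geq n_0(d)$ we thus obtain a family of at least $\sigma(d)\,n$
edge-disjoint Hamiltonian cycles. By property~(ii), each of their edges $v_iv_j$ satisfies
$\langle v_i-p_\eps,v_j-p_\eps\rangle<\eps$.

There are finitely many families of cycles on $V$, and $\conv(V)$ is compact. So there is a sequence of values $\eps\to0$
along which the family stays the same and $p_\eps$ converges to a point~$p$.
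In the limit we have $\langle v_i-p,v_j-p\rangle\leq0$ for every edge of every cycle in the family.
\end{proof}

The number of cycles is optimal up to a factor depending on~$d$, since the complete graph has fewer than $n/2$ edge-disjoint
Hamiltonian cycles. The right angle is optimal as well. To make this precise, define the \emph{$\alpha$-lens} of two points $u,v$ as
\[
   \{\,p:\ \langle u-p,v-p\rangle\leq\cos\alpha\cdot|u-p|\,|v-p|\,\}.
\]
It consists of $u$, $v$, and the points at which $uv$ subtends an angle of at least~$\alpha$.
For $\alpha=\pi/2$ it is the diametral ball. In the plane, every set of an even number of points has a perfect
matching whose $(2\pi/3)$-lenses intersect~\cite{FM00}. Cycles admit no such improvement, even on large sets.

\begin{observation}\label{obs:sharp}
Let $d\geq2$, $k\geq 1$ and $\pi/2<\alpha\leq\pi$. There is a set of $4k$ distinct points in $\Reals^d$ that has no
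Hamiltonian cycle whose $\alpha$-lenses intersect.
\end{observation}
\begin{proof}
First place $k$ points at each corner of a square, and suppose that $p$ lies in all $\alpha$-lenses of some Hamiltonian cycle.
If $p$ is a corner, then every edge has an endpoint at~$p$, because no two other corners form an obtuse angle with apex~$p$.
This allows only $2k$ edges, while the cycle has~$4k$.

If $p$ is not a corner, then every edge is a side or a diagonal of the square. The $\alpha$-lenses of two parallel sides are disjoint,
so there is a corner $u$ that is incident to all sides used by the cycle. The $k$ points at the corner opposite to $u$ can then only
be joined to points at~$u$. This uses up all edges at the points at~$u$, so the cycle is disconnected, a contradiction.

The condition defining a lens is closed, and each lens lies in the corresponding diametral ball.
By compactness, every sufficiently small perturbation of these points is a counterexample as well.
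\end{proof}

\section{Conclusion}\label{sec:conclusion}
We showed that in every dimension all sufficiently large point sets have a Tverberg cycle, and in fact linearly many
edge-disjoint ones with a common center. The proof chooses the center together with weights under which every point
is balanced by the half-space opposite to it. We did not optimize~$n_0(d)$.

The remaining question is whether Tverberg cycles also exist for $3\leq n<n_0(d)$. A positive answer would need a different
choice of center. To see this, consider the ten points $e_i+e_j$ with $1\leq i<j\leq5$, which span a four-dimensional
affine subspace of~$\Reals^5$. Their centroid, together with the uniform weights, is a fixed point in the proof of Lemma~\ref{lem:center}.
Two of the points are opposite at the centroid exactly when their index pairs are disjoint, so the opposite pairs form the Petersen graph, which has no
Hamiltonian cycle.

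\end{document}
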